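\documentclass[11pt]{article}\textwidth 6.5in\textheight 9in
\usepackage{amsmath,amssymb}\usepackage[colorlinks]{hyperref}
\newtheorem{thr}{Theorem}\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}\newtheorem{cor}{Corollary}
\newcommand\trm[1]{{\bf\em #1}}
\newcommand\m{\mathbf{m}}\newcommand\K{\mathbf{K}}\newcommand\I{\mathbf{I}}
\newcommand\rs[1]{\rho_{{\sim}#1}}
\newcommand\qed{\hspace*{\fill}\rule{1ex}{1.5ex}}
\begin{document}\frenchspacing

\title{\vspace*{-3pc}Forbidden Information by Minority Vote}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levin proved that any extension of a universal partial recursive predicate
that resolves all $n$-bit inputs has at least $n-\K(\K(n)|n)-O(1)$ bits of
information about the first $n+\K(n)$ digits of a random r.e. real. We give a
simpler proof of this exact bound. A target string is chosen first. An
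auxiliary predicate answers each input below the target as the minority of the
surviving truth tables does. One sum, at most $2$, then shows that appending
the target to any surviving table costs $O(1)$ bits. No weight threshold,
probability bound, or rescaling is used. The target can also be the $n$-bit
prefix of any r.e. real.
\end{abstract}

\section{Introduction.}

K.~G\"odel showed that no algorithm completes Peano Arithmetic. In
computational terms, a universal partial recursive predicate (\trm{p.r.p.})
has no total recursive extension. This says nothing about extensions found by
other means. \cite{JS} ruled out coin flips, and \cite{St} showed that a random
sequence computing such an extension must also solve the halting problem.

\cite{L13} found an obstacle that applies to {\em every} extension $U$. If $U$
resolves all $n$-bit inputs, it has nearly $n$ bits of information about a fixed
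recursively enumerable (\trm{r.e.}) real. Neither computation nor chance creates
such information, and Levin postulates that no physical process does.

His proof goes through a probability bound. An auxiliary predicate repeatedly
waits for a set of truth tables to gain weight $2^{-n}$, and refutes it. The
process must stall, and the tables left have small total weight. This smallness
is then converted into information about the place of the stall. \cite{BP}
abstracted the probability bound into the notion of a deep class and
generalized Levin's result to such classes. We know of no earlier proof of the
exact bound other than Levin's.

Here the detour through small probability is removed. We choose the place
$x$ of the stall in advance and prove directly that $\K(Q,x)\le\K(Q)+O(1)$ for
each surviving table $Q$. That is Lemma~\ref{vote}, the only new step. Levin's
bound follows when $x$ is the first incompressible string of its
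length.\footnote{Refuting tables one input at a time, weighted by the universal
measure, is Levin's idea. Choosing improbable values at times set by an outside
r.e. set comes from \cite{St}. Voting among surviving hypotheses is the halving
method of \cite{BF}; see also \cite{LW}. The closest statement to
Lemma~\ref{vote} is a footnote in \cite{L13}, derived there from the probability
bound: the table of $U$ on $n$-bit inputs, with its complexity given $n$,
determines on how many such inputs the universal p.r.p. halts.}

\section{Complexity Tools.}

\paragraph{Informal Overview.} Imagine describing a table $Q$ together with a
string $x$, where $x$ is reached by discarding smaller candidates one by one.
Each message ``discard one more'' costs a bit. But suppose each discard also
excludes half of the remaining tables, and never $Q$. Then a bit is saved on the
description of $Q$. The two effects cancel, so $x$ comes free.

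\paragraph{Conventions.} $B=\{0,1\}$; $\|x\|$ is the length of $x$;
$\alpha_{[n]}$ is the $n$-bit prefix of $\alpha$. Strings of equal length are
ordered lexicographically. The signs $\prec,\succ,\asymp$ mean $\le,\ge,=$ up to
an additive constant. Constants may depend on the fixed algorithms and reals,
but not on $n$ or $U$. A real function is r.e. if an algorithm enumerates the
rationals below its values.

Fix a \trm{universal} p.r.p. $u$: each p.r.p. $P$ has a string $p$ with
$u(py)=P(y)$ for all $y$. A partial predicate $U$ is presented as a sequence
listing its graph in any order. It \trm{completes} $u$ on $B^n$ if it is defined
on all of $B^n$ and contradicts $u$ nowhere on $B^n$. A \trm{table} on $B^n$ is a
map $Q:B^n\to B$, written as a $2^n$-bit string.

Let $A$ be an r.e. set of strings that omits at least one string of each length.
Its \trm{gap} $x_n$ is the first $n$-bit string outside $A$. We write $t(y)$ for
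the step at which $y$ is enumerated into $A$, and $t(y)=\infty$ for $y\notin A$.

\subsection{Complexity and Information.}

$\K(x|z)$ is the least length of a self-delimiting program producing $x$ from a
finite or infinite $z$, and $\m(x|z)=2^{-\K(x|z)}$. An empty $z$ is omitted.
Allowing only programs that halt within $t$ steps gives computable rationals
$\m_t$ that grow to $\m_\infty=\m$. We use two textbook facts
\cite{L74,Ga,Ch}.

The \trm{coding theorem} says that $\sum_x\m(x|z)\le1$, and that every r.e.
$\nu\ge0$ with $\sum_x\nu(x|z)=O(1)$ satisfies $\nu=O(\m)$. The
\trm{chain rule} is $\K(a,b)\asymp\K(a)+\K(b|a,\K(a))$. For $x\in B^n$ it gives
\begin{equation}\label{chain}
 \K(x)-\K(n)\ \asymp\ \K(x|n,\K(n))\ \succ\ \K(x|n)-\K(\K(n)|n).
\end{equation}

Mutual information of strings is $\I(i:j)=\K(i)+\K(j)-\K(i,j)$. For sequences
that may be infinite, \cite{L74,L13} set
$\I(\alpha:\beta)=\lceil\log\lceil\sum_{i,j}\m(i|\alpha)\m(j|\beta)
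2^{\I(i:j)}\rceil\rceil$. Keeping any one term,
\begin{equation}\label{term}
 \I(\alpha:\beta)\ \succ\ \I(i:j)-\K(i|\alpha)-\K(j|\beta).
\end{equation}

\subsection{Random R.E. Reals.}

An r.e. real $\rho\in(0,1)$ is the limit of a computable increasing sequence of
rationals $\rho_t\ge0$. It is Martin-L\"of \trm{random} if and only if
$\K(\rho_{[l]})\succ l$ (Schnorr; see \cite{Ch}). Write $\rs n$ for its prefix
of length $n+\K(n)$.\footnote{Other standard versions of $\K$ change this length,
and all bounds below, by $O(1)$.} The next fact is classical in substance
\cite{Ch,So,KS,BS}, and \cite{L13} uses it too: such a prefix takes longer to
settle than any gap.

\begin{lem}\label{slow} For any $A$ and any random r.e. $\rho$,
$\K(x_n|\rs n)\prec0$.\end{lem}

\paragraph{Proof.} Let $q$ be a shortest program for $n$, and $N=n+\|q\|$. Let
$s$ be the first step by which $q$ has halted and all $y<x_n$ have appeared in
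$A$. The self-delimiting $N$-bit string $qx_n$ yields $s$ and $N$. If the first
$N+b$ digits of $\rho_s$ are those of $\rho$, then
$N+b\prec\K(\rho_{[N+b]})\prec N+2\log b$. Fix a constant $b$ too large for
this. From $\rs n$ and $b$ more digits, find a step $T$ at which $\rho_T$ has
$N+b$ correct digits. Then $T>s$.

To recover $n$, find the largest $n'$ that has a program of length at most
$N-n'$ halting within $T$ steps. We have
$0\le n'-n\le\K(n)-\K(n')\prec2\log(n'-n+1)$, so $O(1)$ more bits specify $n$.
Now $x_n$ is the first $n$-bit string that has not appeared in $A$ by step
$T$.\qed

\section{The Vote.}

Completions of $u$ carry the information in the gaps of every r.e. set.

\begin{prp}\label{gap} Each $A$ has a constant $c$ with the following property.
If $U$ completes $u$ on $B^n$ and $r=n-c\ge0$, then for all $\beta$,
\[\I(U:\beta)\ \succ\ \K(x_r)-\K(r)-\K(x_r|\beta).\]\end{prp}

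\begin{lem}\label{vote} Each $A$ has a p.r.p. $P$ such that
$\K(Q,x_r)\prec\K(Q)$ for all $r$ and all tables $Q$ on $B^r$ consistent
with $P$.\end{lem}

The proposition follows at once. Take $p$ with $u(py)=P(y)$, and $c=\|p\|$. The
table $Q(y)=U(py)$ on $B^r$ is consistent with $P$, so
$\I(Q:x_r)\succ\K(x_r)$. Given $r$, it can be read off $U$, so
$\K(Q|U)\prec\K(r)$. Apply (\ref{term}) with $i=Q$, $j=x_r$.

\paragraph{Proof of Lemma~\ref{vote}:} Go through the strings $y\le x_r$ of
$B^r$ in order. With $P$ defined below $y$, give each table $Q$ on $B^r$ the vote
\[\nu(Q,y)=\begin{cases}\m_{t(y)}(Q)&\text{if $Q$ agrees with $P$ below $y$,}\\
 0&\text{otherwise.}\end{cases}\]
If $y<x_r$, wait for step $t(y)$ and let $P(y)$ be the value of $Q(y)$ that gets
the smaller total vote ($0$ in a tie). At $y=x_r$ the wait never ends: the votes
keep being enumerated from below, and $P$ stays undefined on the rest of $B^r$.
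Thus $P$ is a p.r.p., and $\nu$, taken as $0$ on all other pairs, is r.e.

Say that $Q$ {\em drops out} at the first $y$ where $P(y)$ is undefined or
differs from $Q(y)$. The tables that drop out at $y$ hold at least half of the
vote at $y$ (all of it, if $y=x_r$). Each table drops out only once. So, summing
over all lengths,
\begin{equation}\label{sum}
 \sum_{Q,y}\nu(Q,y)\ \le\ 2\sum_Q\m(Q)\ \le\ 2 .
\end{equation}
By the coding theorem, $\nu=O(\m)$. If $Q$ is consistent with $P$, this gives
$\m(Q)=\nu(Q,x_r)=O(\m(Q,x_r))$.\qed

\subsection{Example: Any R.E. Real.}

Let $\rho\in(0,1)$ be r.e., random or not, written with infinitely many ones.
The set $A=\{y:0.y+2^{-\|y\|}<\rho\}$ has gaps $x_r=\rho_{[r]}$. So every $U$
that completes $u$ on $B^n$ has
\[\I(U:\rho_{[n]})\ \succ\ \K(\rho_{[n]})-\K(n).\]
For random $\rho$ this is already $n-O(\log n)$, and neither Lemma~\ref{slow} nor
the chain rule has been used. The loss $\K(n)$ pays only for locating the right
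length in $U$. The table of $U$ on $B^n$ needs no such pointer, so it has all
the information in $\rho_{[n]}$, up to $O(1)$ bits.

\section{The Taboo, Again.}

The sharper error term comes from a better choice of gaps.

\begin{thr}[\cite{L13}, Theorem 1]\label{main} Let $\rho$ be a random r.e. real.
Every partial predicate $U$ that completes $u$ on $B^n$ satisfies
$\I(U:\rs n)\succ n-\K(\K(n)|n)$.\end{thr}

This is the statement in the revised arXiv version, with the same $\I$ and the
same hypothesis on $U$.\footnote{A footnote there mentions a variant for the
different, larger information measure of \cite{L84}. We do not treat that
measure.}

\paragraph{Proof.} Let $A$ consist of all $y$ with $\K(y|\,\|y\|)<\|y\|$. It is
r.e. Fewer than $2^r$ programs are shorter than $r$, so the gaps exist, and
$\K(x_r|r)\ge r$.

Take $r=n-c$ from Proposition~\ref{gap}; for $n<c$ there is nothing to prove.
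The lengths of $\rs r$ and $\rs n$ differ by $O(1)$, so Lemma~\ref{slow} gives
$\K(x_r|\rs n)\prec0$. By Proposition~\ref{gap} and (\ref{chain}),
\[\I(U:\rs n)\ \succ\ \K(x_r)-\K(r)\ \succ\ r-\K(\K(r)|r)
 \ \asymp\ n-\K(\K(n)|n).\]
The last step holds because $n-r$ and $\K(n)-\K(r)$ are bounded.\qed

\medskip The probability bound from which \cite{L13} starts is now a by-product.

\begin{cor} A randomized algorithm, given $n$, outputs a table that completes
$u$ on $B^n$ with probability $O(2^{-n})$.\end{cor}

Indeed, hold the vote for the same $A$ with $\m(Q|r)$ in place of $\m(Q)$. Then
(\ref{sum}) holds for each $r$ separately, and $\m(Q|r)=O(\m(Q,x_r|r))$ for
tables consistent with the new $P$. Summed over these tables, this is
$O(\m(x_r|r))=O(2^{-r})$. A successful output yields such a table, with
$r=n-O(1)$, and each $Q$ arises with probability $O(\m(Q|r))$.

\section{The Two Proofs.}

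Both proofs use the chain rule and the slowness of $\rho$. They differ in how the
information is found.
\begin{enumerate}
\item In \cite{L13} the predicate waits for weight $2^{-n}$, and a count shows
that it stalls before the inputs run out. Here it has no numerical parameter,
and stalls at the gap by definition.
\item There one bounds the weight of the survivors, rescales it by $2^n$, and
passes from $\m(Q|x_n)$ through $\m(Q|n)$ to $\m(Q)$. Here only $\m(Q)$ occurs,
and (\ref{sum}) replaces these steps. In exchange we need only that
incompressible strings exist.
\item There the target is produced by the construction. Here it is any gap, and
all of its information is obtained. The term $\K(\K(n)|n)$ is then seen to be
unrelated to the diagonalization: it enters only through (\ref{chain}), in
estimating the complexity of the target.
\end{enumerate}

\end{document}
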